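\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Apolar}{Apolar}
\newcommand{\Hilb}{\mathcal{H}ilb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\btd}{\blacktriangledown}
\newcommand{\hook}{\mathbin{\lrcorner}}

\title{A short proof of the decomposition\\ of the 14-th cactus variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

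\begin{document}
\maketitle

\begin{abstract}
Ga\l{}\k{a}zka, Ma\'ndziuk and Rupniewski proved that for $n\geq 6$ and $d\geq 5$ the cactus variety $\kappa_{14}(\nu_d(\PP^n))$ has exactly one irreducible component besides the secant variety, and they described that component. We give a short proof of their theorem. It starts from the same known facts on smoothability of Gorenstein algebras, but it needs no border apolarity, no bounds on degrees of generators or on growth of Hilbert functions, and no computation of the dimension of a component. The two components are separated by a single limit argument with quadrics. The proof also covers $d=4$, which for $n=6$ is the lowest degree in which the statement holds.
\end{abstract}

\section{Introduction}\label{s:introduction}

Since Sylvester, the usual way to test whether a form is a short sum of powers has been to count its independent derivatives. Such a test cannot tell a set of points from a finite scheme of the same length, and so one is led to compare two varieties. Let $T=\CC[x_0,\dots,x_n]$, let $\PP^n=\PP T_1$ be the space of linear forms up to scalars, and let $\nu_d\colon \PP^n\to\PP T_d$ send $[L]$ to $[L^d]$. The cactus variety $\kappa_r(\nu_d(\PP^n))$ is the closure of the union of the linear spans $\langle\nu_d(R)\rangle$ of all subschemes $R\subseteq\PP^n$ of length $r$. Allowing only reduced $R$ gives the secant variety $\sigma_r(\nu_d(\PP^n))$, which is irreducible.

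The two varieties agree for $r\leq 13$, by \cite{BB14} and \cite{CJN15}. The main theorem of Ga\l{}\k{a}zka, Ma\'ndziuk and Rupniewski \cite{GMR23} says how they differ for $r=14$. The purpose of this note is to prove that theorem in a simpler way. The statement uses the following notation.

\begin{definition}\label{d:basic}
Let $S=\CC[x_1,\dots,x_n]$ and $S^*=\CC[\alpha_1,\dots,\alpha_n]$. We write $\theta\hook f$ for the action of $S^*$ on $S$ in which $\alpha_i$ acts as $\partial/\partial x_i$. For $f\in S$ put
\[
\Ann(f)=\{\theta\in S^*\mid \theta\hook f=0\},\qquad \Apolar(f)=S^*/\Ann(f).
\]
The Hilbert function of a finite local algebra $(A,\mm)$ is $k\mapsto\dim_\CC \mm^k/\mm^{k+1}$. For $d\geq 3$ and $f=F_0+F_1+F_2+F_3\in S_{\leq 3}$, where $F_j$ is homogeneous of degree $j$, put
\[
f^{\btd d}=\sum_{j=0}^3 (d-j)!\,F_j,\qquad h_d(f)=\sum_{j=0}^3\frac{x_0^{d-j}}{(d-j)!}\,F_j .
\]
Thus $h_d\colon S_{\leq 3}\to x_0^{d-3}T_3$ is a linear isomorphism, with inverse $x_0^{d-3}P\mapsto (P|_{x_0=1})^{\btd d}$.
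\end{definition}

\begin{theorem}\label{t:main}
Let $n\geq 6$ and $d\geq 4$. Let $E\subseteq \PP T_d$ be the set of all points $[y_0^{d-3}P]$, where $(y_0,\dots,y_n)$ is a basis of $T_1$, $P\in T_3$, and the apolar algebra of $(P|_{y_0=1})^{\btd d}\in\CC[y_1,\dots,y_n]$ has Hilbert function $(1,6,6,1)$.
\begin{enumerate}[label=(\roman*)]
\item The variety $\kappa_{14}(\nu_d(\PP^n))$ has exactly two irreducible components, and $\sigma_{14}(\nu_d(\PP^n))$ is one of them.
\item The other one, denoted $\eta_{14}(\nu_d(\PP^n))$, is the closure of $E$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:six}
For $n=6$ and $d\geq 4$ we have $\eta_{14}(\nu_d(\PP^6))=\{[L^{d-3}P]\mid [L]\in\PP T_1,\ [P]\in\PP T_3\}$.
\end{corollary}

\begin{remark}
For $d\geq 5$ these statements are \cite[Thm.~1.3 and Cor.~1.4]{GMR23}. The case $d=4$ is not treated there. The theorem fails for $d=3$ and $n=6$, because then the secant variety is all of $\PP T_3$ by \cite{AH95}. The membership algorithm and the Grassmann analogue given in \cite{GMR23} are separate results, which we do not discuss.
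\end{remark}

The proof in \cite{GMR23} separates the components by border apolarity on the multigraded Hilbert scheme \cite{BB21}. It rests on a uniqueness theorem for apolar ideals, obtained from Gr\"obner bases, a bound on the degrees of generators and, for $d=5$, a case analysis using Macaulay's growth bound. The second component is then identified by comparing two dimensions, one of which comes from \cite{Jel18}.

Another approach, developed in \cite{IK99} and \cite{BB14}, is to read the equations of a finite scheme off the derivatives of a form in its span. Yang \cite[Thm.~6.2]{Yan26} recently matched components of cactus varieties with components of Hilbert schemes under a condition which here reads $d\geq 2u+1$, where general schemes of the relevant components impose independent conditions in degree $u$. Once one checks that $u=2$ works, this gives Part~(i) for $d\geq 5$. For cubics in at least fourteen variables, Ga\l{}\k{a}zka found the two components by recovering the scheme from quadrics; see the account in \cite[\S 6.3]{Yan26}.

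As in \cite{GMR23}, we show for a suitable $g$ that if $h_d(g)$ is a limit of sums of $14$ powers, then the sets of $14$ points must tend to $R=\Spec\Apolar(g)$. The simplification is that we never recover the equations of $R$. For a general \emph{inhomogeneous} cubic $g$, the limit scheme lies on every quadric containing $R$. These quadrics do not cut out $R$, but they confine the limit to the third infinitesimal neighbourhood of a point, and there Taylor's formula identifies it. The same formula gives Part~(ii) directly, with no dimension count.

Apart from standard facts about Gorenstein algebras and the Hilbert scheme of points, the only input is Theorem~\ref{t:input}, on smoothability of algebras of length at most $14$. It is also the starting point of \cite{GMR23}, and it says nothing about secant varieties.

Section~\ref{s:spans} collects three elementary lemmas on linear spans. Section~\ref{s:criterion} contains the limit argument. In Section~\ref{s:fourteen} we prove Theorem~\ref{t:main} and Corollary~\ref{c:six}.

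\section{Linear spans and apolarity}\label{s:spans}

The lemmas of this section are known in various forms, and we include their proofs. For Lemma~\ref{l:span} compare \cite{BJR26}; Lemma~\ref{l:local} goes back to \cite{BR13}; arguments like Lemma~\ref{l:limits} are used in \cite{BB14}.

For a finite subscheme $R\subseteq\PP^n$, let $\langle R\rangle_k\subseteq T_k$ be the vector space whose projectivization is $\langle\nu_k(R)\rangle$. We identify $\Spec S^*$ with the affine chart of points $[x_0+c_1x_1+\dots+c_nx_n]$, so that $\alpha_i$ is the coordinate $c_i$. The ideal $\nn=(\alpha_1,\dots,\alpha_n)$ then defines the point $[x_0]$. Put
\[
\ell=\alpha_1x_1+\dots+\alpha_nx_n\in S^*\otimes T .
\]
A linear functional on $S^*$, or on a quotient of $S^*$, is applied to elements of $S^*\otimes T$ through the first factor.

A functional $\lambda$ on a finite algebra $A$ is \emph{nondegenerate} if it vanishes on no nonzero ideal. Equivalently, $a\mapsto\lambda(a\,\cdot)$ is an isomorphism from $A$ to its dual space $A^\vee$. The algebra $A$ is Gorenstein if and only if it has such a functional.

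\begin{lemma}\label{l:span}
Let $A=S^*/I$ be a finite algebra and $R=\Spec A$. Then
\[
\langle R\rangle_k=\{\lambda((x_0+\ell)^k)\mid \lambda\in A^\vee\}.
\]
If $S^*_{\leq k}$ surjects onto $A$, then $\dim\langle R\rangle_k=\dim A$.
\end{lemma}

\begin{proof}
A linear functional $\varphi$ on $T_k$ vanishes on $\nu_k(R)$ exactly when its pullback $\varphi((x_0+\ell)^k)\in S^*$ is zero in $A$, that is, when every $\lambda\in A^\vee$ kills this pullback. So both sides have the same linear equations. The coefficients of $(x_0+\ell)^k$ are nonzero multiples of the monomials of $S^*_{\leq k}$. If these span $A$, then $\lambda\mapsto\lambda((x_0+\ell)^k)$ is injective.
\end{proof}

For $f\in S$ define a functional on $S^*$ by $\lambda_f(\theta)=(\theta\hook f)(0)$. A polynomial is zero exactly when all its derivatives vanish at the origin, so $\Ann(f)$ is the largest ideal on which $\lambda_f$ vanishes. In particular, $\lambda_f$ is nondegenerate on $\Apolar(f)$. Taylor's formula says that $\lambda_f(\ell^j)=j!\,F_j$. Hence
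\begin{equation}\label{eq:taylor}
h_d(f)=\tfrac1{d!}\,\lambda_f((x_0+\ell)^d)\qquad\text{for } f\in S_{\leq 3}\text{ and } d\geq 3.
\end{equation}

\begin{lemma}\label{l:local}
Let $d\geq 3$ and $R=\Spec S^*/I$, where $\nn^4\subseteq I$. Then
\[
\langle R\rangle_d=\{h_d(f)\mid f\in S_{\leq 3},\ I\subseteq \Ann(f)\}.
\]
\end{lemma}

\begin{proof}
The functionals vanishing on $\nn^4$ are the $\lambda_f$ with $f\in S_{\leq 3}$, and $\lambda_f$ vanishes on $I$ exactly when $I\subseteq\Ann(f)$. Apply Lemma~\ref{l:span} and Equation~\eqref{eq:taylor}.
\end{proof}

Limits below are limits of sequences in the Euclidean topology. Recall that the Zariski and Euclidean closures of a constructible set agree, and that the Hilbert scheme $\Hilb_r(\PP^n)$ is projective, hence compact. A scheme $R\subseteq\PP^n$ of length $r$ is \emph{smoothable} if it is a limit of reduced schemes in $\Hilb_r(\PP^n)$. This property depends only on the algebra of $R$ and not on the embedding \cite[Thm.~1.1]{BJ17}.

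\begin{lemma}\label{l:limits}
Suppose that $R_t\to R$ in $\Hilb_r(\PP^n)$.
\begin{enumerate}[label=(\roman*)]
\item Every $G\in\langle R\rangle_k$ is a limit of forms $G_t\in\langle R_t\rangle_k$. In particular, if $R$ is smoothable, then $\langle\nu_k(R)\rangle\subseteq\sigma_r(\nu_k(\PP^n))$.
\item If $\dim\langle R\rangle_k=r$, then every limit of forms $G_t\in\langle R_t\rangle_k$ lies in $\langle R\rangle_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\langle R\rangle_k$ is the image of the transpose of the restriction map $H^0(\mathcal O_{\PP^n}(k))\to H^0(\mathcal O_R(k))$. As $R$ varies, the targets form a vector bundle of rank $r$ on the Hilbert scheme. Trivializing it near $R$ gives vectors $v_{1,t},\dots,v_{r,t}$ spanning $\langle R_t\rangle_k$ and converging to vectors $v_1,\dots,v_r$ spanning $\langle R\rangle_k$. This proves (i). For (ii), pass to the limit in $v_{1,t}\wedge\dots\wedge v_{r,t}\wedge G_t=0$.
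\end{proof}

\section{A criterion for membership in the secant variety}\label{s:criterion}

In this section $n$ is arbitrary.

\begin{theorem}\label{t:criterion}
Suppose that $g\in S_{\leq 3}$ satisfies the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $S^*_2\hook g=S_{\leq 1}$;
\item the space $K=\Ann(g)\cap S^*_2$ of quadratic forms annihilating $g$ satisfies $K\cdot S^*_2=S^*_4$.
\end{enumerate}
Let $A=\Apolar(g)$, $r=\dim A$ and $d\geq 4$. If $[h_d(g)]\in\sigma_r(\nu_d(\PP^n))$, then $R=\Spec A$ is smoothable.
\end{theorem}

\begin{proof}
Write $G=h_d(g)$ as a limit of forms $G_t\in\langle\Gamma_t\rangle_d$, where each $\Gamma_t$ consists of $r$ distinct points. After passing to a subsequence, we have $\Gamma_t\to\Gamma$ in $\Hilb_r(\PP^n)$. We show that $\Gamma=R$.

\smallskip
\noindent\textbf{Step 1.} \emph{Every quadric containing $R$ contains $\Gamma$.}
By (a), every derivative of $g$ of order at least three is a combination of second derivatives. So $S^*_{\leq 2}$ surjects onto $A$, and $\dim\langle R\rangle_2=r$ by Lemma~\ref{l:span}. By Equation~\eqref{eq:taylor}, the partial derivatives of $G$ of order $d-2$ are the forms
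\[
\tfrac12\,\lambda_g\bigl(\mu\,(x_0+\ell)^2\bigr),\qquad \mu\in S^*\text{ a monomial of degree at most } d-2 .
\]
Since $d-2\geq 2$, these monomials span $A$. Since $\lambda_g$ is nondegenerate, the functionals $\lambda_g(\mu\,\cdot)$ span $A^\vee$. Hence the derivatives span $\langle R\rangle_2$. Choose $r$ of them which form a basis.

The corresponding $r$ derivatives of $G_t$ are linearly independent for large $t$. As $G_t$ is a combination of powers of the points of $\Gamma_t$, they lie in $\langle\Gamma_t\rangle_2$. This space has dimension at most $r$, so they form a basis of it. Thus $\langle\Gamma_t\rangle_2\to\langle R\rangle_2$ in the Grassmannian. Lemma~\ref{l:limits}(i) gives $\langle\Gamma\rangle_2\subseteq\langle R\rangle_2$, which is the claim.

\smallskip
\noindent\textbf{Step 2.} \emph{The schemes $\Gamma$ and $R$ are equal.}
Regard the elements of $K$ as quadrics in the homogeneous coordinates $\alpha_0,\dots,\alpha_n$ of $\PP^n$ which do not involve $\alpha_0$. They vanish on $R$, hence on $\Gamma$. By (b), all quartic monomials in $\alpha_1,\dots,\alpha_n$ vanish on $\Gamma$. Therefore $\Gamma$ is supported at $[x_0]$, and $\Gamma=\Spec S^*/J$ with $\nn^4\subseteq J$.

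Now $\dim\langle\Gamma\rangle_d=r$ by Lemma~\ref{l:span}, so $h_d(g)\in\langle\Gamma\rangle_d$ by Lemma~\ref{l:limits}(ii). Since $h_d$ is injective, Lemma~\ref{l:local} gives $J\subseteq\Ann(g)$. Both ideals have colength $r$, so they are equal.
\end{proof}

\begin{example}\label{e:triangles}
Let $n=6$ and $g=x_1x_2x_3+x_3x_4+x_4x_5x_6$. Consider the graph formed by the triangles $123$ and $456$ and the edge $34$. The seven monomials $\alpha_i\alpha_j$ given by its edges send $g$ to $1,x_1,\dots,x_6$, in some order, so (a) holds. All other quadratic monomials lie in $K$. No four vertices of the graph are pairwise adjacent, so every quartic monomial is divisible by a square or by the monomial of a non-edge. Hence (b) holds.
\end{example}

\section{The 14-th cactus variety of a Veronese variety}\label{s:fourteen}

From now on $n\geq 6$ and $d\geq 4$. We use the following published results.

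\begin{theorem}\label{t:input}
Over $\CC$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Casnati, Jelisiejew, Notari \cite[Thm.~6.17]{CJN15}.)} A finite Gorenstein algebra of length at most $14$ is smoothable, or it is local with Hilbert function $(1,6,6,1)$.
\item \textup{(Iarrobino, Emsalem \cite{IE78}; see \cite[Lem.~6.21]{IK99} or \cite[Thm.~1.1]{Jel18}.)} There is a cubic form in six variables whose apolar algebra has Hilbert function $(1,6,6,1)$ and is not smoothable.
\end{enumerate}
\end{theorem}

\subsection{Cubics with Hilbert function (1,6,6,1)}

Let $U_n\subseteq\CC[x_1,\dots,x_n]_{\leq 3}$ be the set of polynomials whose apolar algebra has Hilbert function $(1,6,6,1)$. Unused variables do not change the apolar algebra, so $U_6\subseteq U_n$. By the last sentence of Definition~\ref{d:basic}, the set in Theorem~\ref{t:main} is
\begin{equation}\label{eq:E}
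E=\{[\gamma\cdot h_d(f)]\mid \gamma\in GL(T_1),\ f\in U_n\}.
\end{equation}

\begin{lemma}\label{l:general}
Let $n=6$. The set $U_6$ is Zariski open and dense in $S_{\leq 3}$. A general $g\in U_6$ satisfies Conditions (a) and (b) of Theorem~\ref{t:criterion}, and its apolar algebra is not smoothable.
\end{lemma}

\begin{proof}
Let $g\in S_{\leq 3}$ be nonzero, with apolar algebra $(A,\mm)$. The map $\theta\mapsto\theta\hook g$ embeds $\mm^k$ in $S_{\leq 3-k}$. Hence $\dim\mm^2\leq 7$, and clearly $\dim A/\mm^2\leq 7$. So $\dim A\leq 14$. If equality holds, then both dimensions are $7$, so $\deg g=3$, $\dim\mm^3=1$ and $g\in U_6$. Thus $U_6$ is the locus where the linear map
\[
S^*/\nn^4\to S_{\leq 3},\qquad \theta\mapsto\theta\hook g,
\]
has rank at least $14$, and this locus is open.

On $U_6$ the rank is constant, so the kernels $\Ann(g)/\nn^4$ form a vector subbundle, and the schemes $\Spec\Apolar(g)$ form a flat family. Smoothability is a closed condition on the Hilbert scheme. Hence the $g\in U_6$ with non-smoothable apolar algebra form an open set, which is nonempty by Theorem~\ref{t:input}(ii).

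Condition (a) is the surjectivity of a linear map depending linearly on $g$, so it is open. Where it holds, the kernels $K$ form a vector bundle, so (b) is an open condition there. Both conditions hold in Example~\ref{e:triangles}. It remains to intersect two nonempty Zariski open subsets of the vector space $S_{\leq 3}$.
\end{proof}

To pass from six to $n$ variables we use an exponential substitution, which also appears in \cite[\S 1]{FJM24}.

\begin{lemma}\label{l:irreducible}
The set $E$ is irreducible.
\end{lemma}

\begin{proof}
Let $N$ be the space of polynomials in $\alpha_1,\dots,\alpha_6$ of degree at most $3$ without constant term. For $p=(p_7,\dots,p_n)\in N^{n-6}$ define an operator on $S_{\leq 3}$ by $D_pf=\sum_{i>6}x_i\,(p_i\hook f)$. It lowers the degree in $x_1,\dots,x_6$, so it is nilpotent. The automorphism $\exp(D_p)$ commutes with $\alpha_1,\dots,\alpha_6$, and
\[
(\alpha_i-p_i)\hook\exp(D_p)g=\exp(D_p)(\alpha_i\hook g)\qquad\text{for } i>6 .
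\]
Therefore $f=\exp(D_p)g$ is annihilated by all $\alpha_i-p_i$ if and only if $g\in\CC[x_1,\dots,x_6]$. In that case $\Apolar(f)$ and $\Apolar(g)$ are the same quotient of $\CC[\alpha_1,\dots,\alpha_6]$. In particular, $\exp(D_p)U_6\subseteq U_n$.

Conversely, let $f\in U_n$. After permuting $x_1,\dots,x_n$, we may assume that $\alpha_1,\dots,\alpha_6$ give a basis of $\mm/\mm^2$, and so generate $\Apolar(f)$. Since $\mm^4=0$, there are $p_i\in N$ with $\alpha_i-p_i\in\Ann(f)$ for $i>6$. By the previous paragraph, $\exp(-D_p)f\in U_6$. It follows from Equation~\eqref{eq:E} that $E$ is the image of the irreducible variety $GL(T_1)\times N^{n-6}\times U_6$ under the morphism $(\gamma,p,g)\mapsto[\gamma\cdot h_d(\exp(D_p)g)]$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:six}]
Write $\kappa=\kappa_{14}(\nu_d(\PP^n))$, $\sigma=\sigma_{14}(\nu_d(\PP^n))$ and $\eta=\overline E$. The set $\sigma$ is irreducible, and so is $\eta$ by Lemma~\ref{l:irreducible}. We must show that $\kappa=\sigma\cup\eta$ and that neither of $\sigma$, $\eta$ contains the other.

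\smallskip
\noindent\textbf{Step 1.} \emph{We have $\kappa=\sigma\cup\eta$.}
If $f\in U_n$, then $h_d(f)\in\langle\Spec\Apolar(f)\rangle_d$ by Lemma~\ref{l:local}, and this scheme has length $14$. Hence $\sigma\cup\eta\subseteq\kappa$.

Conversely, let $0\neq G\in\langle R\rangle_d$, where $R$ has length at most $14$. Shrinking $R$, we may assume that $G$ is not in the span of a proper subscheme of $R$. Choose coordinates in which $R=\Spec S^*/I$, and write $G=\lambda((x_0+\ell)^d)$ as in Lemma~\ref{l:span}. By minimality $\lambda$ vanishes on no nonzero ideal of $S^*/I$, so $R$ is Gorenstein (this reduction is from \cite{BB14}).

If $R$ is smoothable, then $[G]\in\sigma$ by Lemma~\ref{l:limits}(i). Otherwise $R$ is local with Hilbert function $(1,6,6,1)$, by Theorem~\ref{t:input}(i). We may take its support to be $[x_0]$, so that $\nn^4\subseteq I$. By Lemma~\ref{l:local}, we have $G=h_d(f)$ with $I\subseteq\Ann(f)$. The same lemma puts $G$ in the span of $\Spec\Apolar(f)\subseteq R$, so $I=\Ann(f)$ by minimality. Thus $f\in U_n$ and $[G]\in E$. Taking closures gives $\kappa\subseteq\sigma\cup\eta$.

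\smallskip
\noindent\textbf{Step 2.} \emph{We have $\eta\not\subseteq\sigma$.}
Take a general $g\in U_6$, as in Lemma~\ref{l:general}. Then $[h_d(g)]\in E$. Suppose that $h_d(g)$ is a limit of sums of $14$ powers of linear forms. Setting $x_7=\dots=x_n=0$ shows that $[h_d(g)]\in\sigma_{14}(\nu_d(\PP^6))$. By Theorem~\ref{t:criterion} the algebra $\Apolar(g)$ is smoothable, contrary to the choice of $g$.

\smallskip
\noindent\textbf{Step 3.} \emph{We have $\sigma\not\subseteq\eta$.}
The set $Z=\{[L^{d-3}P]\}$ is an image of the projective variety $\PP T_1\times\PP T_3$. So it is closed, and it contains $\eta$. The point $[x_0^d+x_1^d+x_2^d]$ lies in $\sigma$. It does not lie in $Z$, because this form defines a smooth plane curve and hence has no linear factor. This proves the theorem.

\smallskip
Finally, let $n=6$. By Lemma~\ref{l:general}, the set $h_d(U_6)$ is dense in $x_0^{d-3}T_3$. By Equation~\eqref{eq:E}, the set $E$ is dense in $Z$, so $\eta=Z$. This proves the corollary.
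\end{proof}

\begin{thebibliography}{99}

\bibitem{AH95}
J.~Alexander and A.~Hirschowitz.
Polynomial interpolation in several variables.
\emph{J. Algebraic Geom.}, 4:201--222, 1995.

\bibitem{BJR26}
A.~Bernardi, J.~Jelisiejew, and O.~Reig Fit\'e.
Hankel and multiplication tensor completions for cactus rank.
arXiv:2606.30600.

\bibitem{BR13}
A.~Bernardi and K.~Ranestad.
On the cactus rank of cubic forms.
\emph{J. Symbolic Comput.}, 50:291--297, 2013.

\bibitem{BB14}
W.~Buczy\'nska and J.~Buczy\'nski.
Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes.
\emph{J. Algebraic Geom.}, 23:63--90, 2014.

\bibitem{BB21}
W.~Buczy\'nska and J.~Buczy\'nski.
Apolarity, border rank, and multigraded Hilbert scheme.
\emph{Duke Math. J.}, 170:3659--3702, 2021.

\bibitem{BJ17}
J.~Buczy\'nski and J.~Jelisiejew.
Finite schemes and secant varieties over arbitrary characteristic.
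\emph{Differential Geom. Appl.}, 55:13--67, 2017.

\bibitem{CJN15}
G.~Casnati, J.~Jelisiejew, and R.~Notari.
Irreducibility of the Gorenstein loci of Hilbert schemes via ray families.
\emph{Algebra Number Theory}, 9:1525--1570, 2015.

\bibitem{FJM24}
C.~Flavi, J.~Jelisiejew, and M.~Micha\l{}ek.
Symmetric powers: structure, smoothability, and applications.
arXiv:2408.02754.

\bibitem{GMR23}
M.~Ga\l{}\k{a}zka, T.~Ma\'ndziuk, and F.~Rupniewski.
Distinguishing secant from cactus varieties.
\emph{Found. Comput. Math.}, 23:1167--1214, 2023.
arXiv:2007.16203; numbering as in the version dated 9 March 2022.

\bibitem{IE78}
A.~Iarrobino and J.~Emsalem.
Some zero-dimensional generic singularities; finite algebras having small tangent space.
\emph{Compositio Math.}, 36:145--188, 1978.

\bibitem{IK99}
A.~Iarrobino and V.~Kanev.
\emph{Power sums, Gorenstein algebras, and determinantal loci}.
Lecture Notes in Mathematics 1721. Springer, 1999.

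\bibitem{Jel18}
J.~Jelisiejew.
VSPs of cubic fourfolds and the Gorenstein locus of the Hilbert scheme of 14 points on $\mathbb{A}^6$.
\emph{Linear Algebra Appl.}, 557:265--286, 2018.

\bibitem{Yan26}
M.~Yang.
On the geometry of involutive tableaux: from EDS to Grassmann cactus varieties.
arXiv:2612.43226.

\end{thebibliography}

\end{document}
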